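# Averaged Hadamard Matrices and the Delsarte Bound for Mutually Unbiased Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolountzakis, Matolcsi and Weiner [KMW] showed that positive definite functions on the unitary group bound the number of mutually unbiased bases in $\mathbb C^d$, and recovered the classical bound $d+1$ in this way. Bandeira, Doppelbauer and Kunisky [BDK] conjectured that no such function gives a better bound, whether or not $d$ is a prime power. We prove this conjecture for all sufficiently large $d$, and show that the optimal function is then unique. The proof rests on an estimate for averages over the equivalence class of a complex Hadamard matrix, which is uniform over the irreducible representations of $U(d)$. Our threshold is very large, and finitely many dimensions remain undecided.

## 1 Introduction

### 1.1 Mutually unbiased bases and complete systems

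Let $d\ge2$. Two orthonormal bases of $\mathbb C^d$ are *unbiased* if $|\langle u,v\rangle|=d^{-1/2}$ whenever $u$ belongs to the first and $v$ to the second. Let $N(d)$ be the largest number of mutually unbiased bases. It is classical that $N(d)\le d+1$, with equality when $d$ is a prime power [WF]. A system of $d+1$ such bases is called *complete*.

No complete system is known in any other dimension; see the survey [MW]. Computer-assisted proofs that $N(6)=3$ have recently appeared in the preprints [OAI, CT], and there are partial results for $d=10$ [YLLD]. Each of these arguments is specific to one dimension, so one would like a method which excludes complete systems in infinitely many.

A matrix $H\in U(d)$ is a *Hadamard matrix* if all its entries have modulus $d^{-1/2}$. The Fourier matrix is an example in every dimension. The columns of $U_1,\dots,U_m\in U(d)$ form mutually unbiased bases exactly when $U_i^*U_j$ is a Hadamard matrix for all $i\ne j$. Thus $N(d)$ is the clique number of a Cayley graph on $U(d)$, and Delsarte's method applies to it.

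### 1.2 The Delsarte bound and the Bandeira–Doppelbauer–Kunisky conjecture

All integrals over compact groups are taken with respect to Haar probability measure.

**Definition 1.1.** A continuous function $h:U(d)\to\mathbb R$ is *admissible* if

(i) $h$ is positive definite,

(ii) $\int h=1$,

(iii) $h(H)\le0$ for every Hadamard matrix $H$.

The *Delsarte bound* $B(d)$ is the infimum of $h(I)$ over all admissible $h$.

**Theorem 1.2 ([KMW]).** *We have $N(d)\le B(d)$. The function*
$$h_*(U)=\frac{d+1}{d-1}\Big(\sum_{a,b}|U_{ab}|^4-1\Big)$$
*is admissible and $h_*(I)=d+1$, so that $B(d)\le d+1$.*

The hope in [KMW] was that a better function would rule out complete systems, in the first place for $d=6$. Bandeira, Doppelbauer and Kunisky [BDK] conjectured, on the contrary, that the following question has a positive answer.

**Problem 1.1.** Is $B(d)=d+1$ for every $d$?

For prime powers this follows from the existence of complete systems. In [BDK] it was shown, with computer assistance, that polynomials of degree at most $6$ give no improvement for $d=6$. To our knowledge, $B(d)$ has not been determined for any $d$ which is not a prime power.

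Even if $B(d)=d+1$, the method might yield structural information, because every admissible $h$ with $h(I)=d+1$ must vanish at the matrices $U_i^*U_j$, $i\ne j$, of a complete system. This leads to a second question.

**Problem 1.2.** Is $h_*$ the only admissible function with $h(I)=d+1$?

### 1.3 Averaged Hadamard matrices

Let $K\subset U(d)$ be the group generated by the diagonal unitary matrices and the permutation matrices. The *equivalence class* of a Hadamard matrix $H$ is the double coset $KHK$, and it consists of Hadamard matrices. Our main result answers both problems in large dimensions, even if condition (iii) is imposed on a single class.

**Theorem 1.3.** *There is an absolute constant $d_0$ such that the following holds for all $d\ge d_0$. Let $H\in U(d)$ be any Hadamard matrix, and let $h:U(d)\to\mathbb R$ be continuous and positive definite, with $\int h=1$ and $h\le0$ on $KHK$. Then $h(I)\ge d+1$, with equality if and only if $h=h_*$. In particular, $B(d)=d+1$.*

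The constant $d_0$ is effective but enormous. We therefore do not settle the conjecture in full: it remains open for the non-prime-powers below $d_0$, including $d=6$.

The irreducible unitary representations $(\pi_\lambda,V_\lambda)$ of $U(d)$ are indexed by their highest weights, the integer sequences $\lambda_1\ge\dots\ge\lambda_d$. Let $P_\lambda$ be the orthogonal projection onto the $K$-fixed vectors of $V_\lambda$, and put
$$A_\lambda(H)=\int_K\int_K\pi_\lambda(g_1Hg_2)\,dg_1\,dg_2=P_\lambda\pi_\lambda(H)P_\lambda .$$
The approach to Problem 1.1 through these averages is due to [BDK], where the class of the Fourier matrix was proposed as a dual certificate. Its verification requires one inequality for each of the infinitely many $\lambda$. We obtain them all from the following estimate.

**Theorem 1.4.** *Let $\sigma=(2,0,\dots,0,-2)$. There is an absolute constant $c_0$ such that, for every $d\ge 2$ and every Hadamard matrix $H\in U(d)$,*

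(i) *$P_\sigma$ has rank one, and $A_\sigma(H)=-\frac1dP_\sigma$;*

(ii) *$\|A_\lambda(H)\|\le c_0d^{-2}$ for all $\lambda\notin\{0,\sigma\}$.*

Part (i) is essentially the computation behind $h_*$. The new point is (ii), and above all its uniformity in $\lambda$.

Related operators occur in the theory of unitary designs. Harrow and Low [HL] treated permutations combined with the Fourier matrix, for moments of order up to a constant times $\log d/\log\log d$. Chen et al. [CHH+] obtained a constant spectral gap for an ensemble of permutations, phases and Clifford unitaries, for moments of order up to a constant times $\sqrt d$. Gaps valid in all representations are known for certain other random walks [HLT, BH]. None of these results gives the precision $1/d$ needed here.

Section 2 collects the facts we need from representation theory, and deals with small $\lambda$ by an $\ell^1$ estimate. Section 3 gives bounds for $K$-averages of products of Lie algebra generators. In Section 4 we apply these bounds to large $\lambda$ and prove the two theorems.

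## 2 Representations of small level

We refer to [GW] for the standard facts used below, and write $[d]=\{1,\dots,d\}$.

If $\sum_i\lambda_i\ne0$, the scalar matrices act nontrivially on $V_\lambda$, and $P_\lambda=0$. We therefore assume $\sum_i\lambda_i=0$ from now on, and call $k=\frac12\sum_i|\lambda_i|$ the *level* of $\lambda$.

Let $U(d)$ act by $U^{\otimes k}\otimes\overline U^{\otimes k}$ on tensors $u(x;y)$, where $x,y\in[d]^k$. A tensor is *traceless* if the contraction of any coordinate of $x$ with any coordinate of $y$ vanishes. The traceless tensors form an invariant subspace, which contains a copy of every $V_\lambda$ of level $k$. Indeed, take the tensor product of the vectors $e_1\wedge\dots\wedge e_i$ and $\bar e_d\wedge\dots\wedge\bar e_{d-j+1}$, where $i$ and $j$ run over the column lengths of the positive and negative parts of $\lambda$. This is a highest weight vector of weight $\lambda$. It is traceless because the two groups of factors use disjoint sets of indices.

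**Lemma 2.1.** *Let $1\le k\le d$, and let $u$ be a traceless $K$-fixed tensor with $\|u\|_2=1$. Then*
$$\|u\|_1\le(k!)^3d^{\lfloor k/2\rfloor/2}.$$
*Moreover, the space of traceless $K$-fixed tensors is zero for $k=1$, and has dimension at most one for $k=2$.*

*Proof.* By invariance under diagonal matrices, $u(x;y)=0$ unless $y$ is a rearrangement of $x$. For a permutation $\tau$ of $[k]$ put $D_\tau(x)=u(x;x\circ\tau)$. Then $\|u\|_1\le\sum_\tau\|D_\tau\|_1$ and $\|D_\tau\|_2\le1$.

Fix $\tau$ and write $D=D_\tau$. By invariance under permutation matrices, $D(x)$ depends only on the partition $Q$ of $[k]$ into the level sets of $x$. If $Q$ has $b$ blocks, its contribution to $\|D\|_1$ is
$$m(Q)=d(d-1)\cdots(d-b+1)\,|D(Q)|.$$
For $b\le k/2$, the Cauchy–Schwarz inequality gives $m(Q)\le d^{\lfloor k/2\rfloor/2}$.

If $b>k/2$, then $Q$ has a singleton block $\{i\}$. As $u$ is traceless, the sum of $D$ over the coordinate $x_i$ vanishes. Hence
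$$(d-b+1)D(Q)+\sum_{Q'}D(Q')=0,\tag{1}$$
where $Q'$ runs over the $b-1$ partitions obtained by merging $\{i\}$ into another block. It follows that $m(Q)\le\sum_{Q'}m(Q')$, and by induction $m(Q)\le b!\,d^{\lfloor k/2\rfloor/2}$. There are at most $k!$ partitions and $k!$ permutations, which proves the bound.

For $k=1$, equation (1) gives $u=0$. For $k=2$, it shows that $u$ is determined by $u(1,1;1,1)$. ∎

**Proposition 2.2.** *Let $H$ be a Hadamard matrix.*

(i) *Among the weights of level $1$ or $2$, only $\sigma$ has $P_\lambda\neq0$. The rank of $P_\sigma$ is one, $A_\sigma(H)=-\frac1dP_\sigma$, and*
$$h_*(U)=1+d\operatorname{tr}\big(P_\sigma\pi_\sigma(U)\big).\tag{2}$$

(ii) *If $\lambda$ has level $k$ with $3\le k\le d^{1/24}$, then $\|A_\lambda(H)\|\le(7!)^6d^{-2}$.*

*Proof.* For (i), let
$$\xi=\sum_ae_a\otimes e_a\otimes\bar e_a\otimes\bar e_a,\qquad \iota(x;y)=\delta_{x_1y_1}\delta_{x_2y_2}+\delta_{x_1y_2}\delta_{x_2y_1}.$$
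The tensor $u=\xi-\iota/(d+1)$ is nonzero, traceless and $K$-fixed. It lies in the traceless part of $\mathrm{Sym}^2\mathbb C^d\otimes\mathrm{Sym}^2\overline{\mathbb C^d}$, which is $V_\sigma$. Together with Lemma 2.1, this proves the assertions about the projections.

The tensor $\iota$ is $U(d)$-invariant, with $\langle\xi,\iota\rangle=2d$ and $\|\iota\|^2=2d(d+1)$. Therefore
$$\operatorname{tr}\big(P_\sigma\pi_\sigma(U)\big)=\frac{\langle\pi_\sigma(U)u,u\rangle}{\|u\|^2}=\frac{d+1}{d(d-1)}\Big(\sum_{a,b}|U_{ab}|^4-\frac{2d}{d+1}\Big).$$
This is (2). At $U=H$ the sum equals $1$, and the expression equals $-1/d$.

For (ii), all entries of $H^{\otimes k}\otimes\overline H^{\otimes k}$ have modulus $d^{-k}$. For $K$-fixed unit vectors $u,v\in V_\lambda$, Lemma 2.1 thus gives
$$|\langle\pi_\lambda(H)u,v\rangle|\le d^{-k}\|u\|_1\|v\|_1\le(k!)^6d^{-\lceil k/2\rceil}.$$
This suffices for $3\le k\le7$. For $8\le k\le d^{1/24}$, the right side is at most $(k^6/\sqrt d)^k\le d^{-k/4}\le d^{-2}$. ∎

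## 3 Norm estimates for averaged operators

The factorials in Lemma 2.1 make it useless at large levels. There we work instead with polynomials of bounded degree in the Lie algebra, normalized by the Casimir operator. The Casimir operator is also the source of uniformity in [HLT].

Fix $\lambda$ of level $k\ge1$, drop the subscript from $\pi_\lambda,V_\lambda,P_\lambda$, and put
$$\kappa=\min(k,d).$$
Let $E_{ab}$ be the operator by which the matrix unit $e_{ab}\in\mathfrak{gl}_d$ acts on $V$. Then $E_{ab}^*=E_{ba}$, and $\sum_{a,b}E_{ab}E_{ba}$ is the scalar
$$C=C_\lambda=\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j).$$
Since $\sum_j|\lambda_i-\lambda_j|\ge d|\lambda_i|$ for each $i$, we have $C\ge kd$. The operators $L_{ab}=E_{ab}/\sqrt C$ satisfy
$$L_{ab}^*=L_{ba},\qquad\sum_{a,b}L_{ab}L_{ba}=I,\qquad\sum_aL_{aa}=0,\tag{3}$$
$$\pi(U)L_{ab}\pi(U)^{-1}=\sum_{i,j}U_{ia}\overline{U_{jb}}\,L_{ij}.\tag{4}$$

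**Lemma 3.1.** *The block matrices $(L_{ab})_{a,b}$ and $(L_{ba})_{a,b}$ have norm at most $2\sqrt{d/\kappa}$.*

*Proof.* Both matrices are self-adjoint. The Casimir operator of $\mathbb C^d\otimes V$ is $d+C+2\sum e_{ab}\otimes E_{ba}$. By Pieri's rule, the highest weights in this product are obtained by adding $1$ to some $\lambda_i$. Thus the eigenvalues of $\sum e_{ab}\otimes E_{ba}$ are among the numbers $\lambda_i+1-i$.

Similarly, the Casimir operator of $\overline{\mathbb C^d}\otimes V$ is $d+C-2\sum e_{ab}\otimes E_{ab}$, and the highest weights are obtained by subtracting $1$. Thus the eigenvalues of $\sum e_{ab}\otimes E_{ab}$ are among the numbers $\lambda_i+d-i$.

All these numbers have modulus at most $\sqrt C+d$, and $1+d/\sqrt C\le2\sqrt{d/\kappa}$. ∎

Now fix a positive integer $n$ and assume $d\ge4n$. The constants implied by $\ll_n$ depend only on $n$. For $x\in[d]^{4n}$ put
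$$L(x)=L_{x_1x_2}L_{x_3x_4}\cdots L_{x_{4n-1}x_{4n}}.$$

**Definition 3.2.** We call the elements of $[4n]$ *slots*. The $2n$ pairs $\{2i-1,2i\}$ are *edges*, and the $n$ quadruples $\{4t-3,\dots,4t\}$ are *cells*. A *pattern* is a partition $\Gamma$ of $[4n]$ in which every block has equally many odd and even slots. Its blocks are called *vertices*, and $|\Gamma|$ is their number.

- A vertex *starts* at the first edge it meets and *ends* at the last. An edge is a *relay* if it meets two distinct vertices, one of which starts there while the other ends there. The number of relays is $r(\Gamma)$.
- A cell is *opening* if some vertex meets it in exactly one slot and meets no earlier cell. It is *closing* if some vertex meets it in exactly one slot and meets no later cell. We write $q(\Gamma)$ for the number of opening cells plus the number of closing cells.

Let $R_\Gamma$ be the set of $x\in[d]^{4n}$ whose level sets are exactly the vertices of $\Gamma$. Let $R^+_\Gamma$ be the set of all $x$ which are constant on each vertex. We think of such an $x$ as a labelling of the vertices, which is injective when $x\in R_\Gamma$. Put
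$$S_\Gamma=\sum_{x\in R_\Gamma}L(x).$$
By (4), averaging $L(x)$ over diagonal matrices gives $L(x)$ if the level sets of $x$ form a pattern, and zero otherwise. Permutations of $[d]$ act transitively on each $R_\Gamma$. Hence, for any $f:[d]^{4n}\to\mathbb C$,
$$\int_K\pi(g)\Big(\sum_xf(x)L(x)\Big)\pi(g)^{-1}dg=\sum_\Gamma f[\Gamma]\,S_\Gamma,\tag{5}$$
where $f[\Gamma]$ is the mean of $f$ on $R_\Gamma$.

As in [HL], we remove the injectivity condition by Möbius inversion on the partition lattice:
$$\mathbf 1_{R_\Gamma}=\sum_{\Gamma'\succeq\Gamma}\mu(\Gamma,\Gamma')\,\mathbf 1_{R^+_{\Gamma'}}.\tag{6}$$
Here $\Gamma'$ runs over the coarsenings of $\Gamma$, which are again patterns. The number of terms and the coefficients are bounded in terms of $n$.

In the next two lemmas a sum over labellings is written as a product of operators. Factorizations of this kind appear in the work of Buchholz [Bu] and of Mingo and Speicher [MS].

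**Lemma 3.3.** *For every pattern $\Gamma$ we have $\|S_\Gamma\|\ll_n(d/\kappa)^{r(\Gamma)/2}$.*

*Proof.* A relay of a coarsening of $\Gamma$ is also a relay of $\Gamma$. By (6), it is therefore enough to prove the bound for $S^+_\Gamma=\sum_{x\in R_\Gamma^+}L(x)$.

If a vertex starts and ends at the same edge, it coincides with that edge. Then $S_\Gamma^+=0$ by the last identity in (3). Assume that this does not happen.

For $0\le i\le2n$, let $X_i$ be the set of vertices which meet both an edge of index at most $i$ and an edge of index greater than $i$. Thus $X_0=X_{2n}=\emptyset$. The vertices meeting edge $i$ lie in $X_{i-1}\cup X_i$, and they include the symmetric difference of these two sets. Define a block matrix
$$M_i:\ell^2([d]^{X_i})\otimes V\to\ell^2([d]^{X_{i-1}})\otimes V$$
as follows. If the row and column labellings agree on $X_{i-1}\cap X_i$, the entry is $L_{ab}$, where $a,b$ are the labels they give to the slots $2i-1,2i$. Otherwise the entry is zero. Then $S^+_\Gamma=M_1M_2\cdots M_{2n}$.

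The matrix $M_i$ is a direct sum over the labellings of $X_{i-1}\cap X_i$. If edge $i$ is a relay, each summand is one of the matrices of Lemma 3.1. If it is not, one of $X_{i-1},X_i$ contains the other. Each summand is then a single row or column, whose entries are operators $L_{ab}$ with distinct pairs $(a,b)$. Its norm is at most $1$, since $\sum L_{ab}L_{ab}^*=\sum L_{ab}^*L_{ab}=I$. Multiplying these bounds proves the lemma. ∎

Given a Hadamard matrix $H$, put
$$w(a,b,a',b')=d\sum_jH_{aj}\overline{H_{bj}}H_{a'j}\overline{H_{b'j}},\qquad W(x)=\prod_{t=1}^nw(x_{4t-3},\dots,x_{4t}).$$
If any two arguments of $w$ are fixed, the remaining $d\times d$ matrix is unitary. Indeed, it has the form $H_1DH_2^{\mathsf T}$, with $H_1,H_2\in\{H,\overline H\}$ and $D$ diagonal unitary. In particular, the sum of $|w|^2$ over any one argument is $1$, and $|w|\le1$.

**Lemma 3.4.** *For every pattern $\Gamma$ we have $|W[\Gamma]|\ll_nd^{-q(\Gamma)/2}$.*

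*Proof.* Give the vertices independent uniform labels in $[d]$. We first show that
$$|\mathbb E\,W|\le d^{-q(\Gamma)/2}.\tag{7}$$
Let $Y_t$ be the set of vertices which meet both a cell of index at most $t$ and a cell of index greater than $t$. Let $w_t$ be the factor of $W$ belonging to cell $t$. Using uniform probability measures, define
$$N_t:L^2([d]^{Y_t})\to L^2([d]^{Y_{t-1}})$$
by multiplying by $w_t$ and then averaging over the labels of the vertices whose first cell is $t$. Then $\mathbb E\,W=N_1\cdots N_n1$.

The norm of $N_t$ is the supremum of $|\mathbb E\,\varphi w_t\psi|$, where $\varphi$ and $\psi$ are functions of norm one of the labels of $Y_{t-1}$ and $Y_t$, respectively. It is at most $1$.

Suppose cell $t$ is opening, as witnessed by a vertex $\omega$. Then $\varphi$ does not depend on the label of $\omega$, and this label occurs in exactly one argument of $w_t$. With all other labels fixed,
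$$|\mathbb E_\omega\,\varphi w_t\psi|\le d^{-1/2}|\varphi|\,(\mathbb E_\omega|\psi|^2)^{1/2}.$$
The Cauchy–Schwarz inequality in the other labels gives $\|N_t\|\le d^{-1/2}$. The case of a closing cell is symmetric.

Suppose the cell is both opening and closing, with witnesses $\omega$ and $\omega'$. These are distinct, since no vertex is a singleton. With all other labels fixed, $\psi$ depends only on the label of $\omega$, $\varphi$ depends only on that of $\omega'$, and $w_t$ is a unitary matrix in these two labels. Hence
$$|\mathbb E_{\omega,\omega'}\,\varphi w_t\psi|\le d^{-1}(\mathbb E_{\omega'}|\varphi|^2)^{1/2}(\mathbb E_\omega|\psi|^2)^{1/2},$$
and $\|N_t\|\le d^{-1}$. This proves (7).

When two vertices are merged, the only cell which can cease to be opening is the later of their first cells. Likewise, at most one cell ceases to be closing. So every coarsening $\Gamma'$ of $\Gamma$ satisfies
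$$q(\Gamma')\ge q(\Gamma)-2(|\Gamma|-|\Gamma'|).$$
Applying (7) to each $\Gamma'$ in (6), we get
$$\Big|\sum_{x\in R_\Gamma}W(x)\Big|\ll_n\max_{\Gamma'\succeq\Gamma}d^{|\Gamma'|-q(\Gamma')/2}\le d^{|\Gamma|-q(\Gamma)/2}.$$
The lemma follows because $|R_\Gamma|\gg_nd^{|\Gamma|}$. ∎

It remains to compare the parameters of a pattern. Call $\Gamma$ *reduced* if every vertex which contains both an odd and an even slot of some cell contains that whole cell.

**Lemma 3.5.** *Every pattern satisfies $r(\Gamma)\le q(\Gamma)$. Every reduced pattern satisfies $|\Gamma|\le n+q(\Gamma)$.*

*Proof.* If the first edge of a cell is a relay, the vertex ending there meets the cell in exactly one slot, so the cell is closing. If the second edge is a relay, the vertex starting there shows that the cell is opening. This proves the first inequality.

Let $\Gamma$ be reduced, and let $s$ be the number of vertices with exactly two slots. The two slots of such a vertex have opposite parity, and hence lie in different cells. The earlier cell is opening and the later one is closing. Counting slots in these cells gives $2s\le4q(\Gamma)$. All other vertices have at least four slots, so $4n\ge2s+4(|\Gamma|-s)$. Therefore $|\Gamma|\le n+s/2\le n+q(\Gamma)$. ∎

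## 4 The Delsarte bound in large dimensions

We first show that at large levels $A_\lambda(H)$ decays faster than any power of $d$, and then deduce the two theorems.

**Proposition 4.1.** *Let $n$ be a positive even integer, let $d\ge4n$, and let $\lambda$ have level $k\ge d^{1/24}$. Then every Hadamard matrix $H\in U(d)$ satisfies*
$$\|A_\lambda(H)\|\ll_nd^{-n/2400}.$$

*Proof.* Let $v\in V$ be a $K$-fixed unit vector, and put $u=\pi(H)v$. We have to bound $\|Pu\|$. Consider the self-adjoint operator
$$Z=d\sum_j\pi(H)L_{jj}^2\pi(H)^{-1}-I.$$
Since $L_{jj}v=0$ for all $j$, we have $Zu=-u$. As $n$ is even, $Z^n$ dominates the orthogonal projection onto $\mathbb Cu$. Consequently
$$\|Pu\|^4=\Big|\int_K\langle\pi(g)^{-1}u,u\rangle\,dg\Big|^2\le\int_K|\langle\pi(g)^{-1}u,u\rangle|^2dg\le\int_K\langle\pi(g)Z^n\pi(g)^{-1}u,u\rangle\,dg.\tag{8}$$

By (3) and (4), we can write $Z=\sum z(a,b,a',b')L_{ab}L_{a'b'}$, where
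$$z(a,b,a',b')=w(a,b,a',b')-\delta_{ab}\delta_{a'b'}-\delta_{ab'}\delta_{a'b}.$$
If $\{a,a'\}\cap\{b,b'\}=\emptyset$, then $z=w$. If $a=b$, the orthogonality of the rows of $H$ gives $w=\delta_{a'b'}$. In that case $z=0$, unless all four arguments coincide, when $z=-1=-w$. The cases $a=b'$, $a'=b$ and $a'=b'$ are symmetric.

Thus, on $R_\Gamma$, the coefficient of $L(x)$ in the resulting expansion of $Z^n$ vanishes if $\Gamma$ is not reduced. If $\Gamma$ is reduced, it equals $\pm W(x)$, with a sign depending only on $\Gamma$. By (5), (8) and Lemma 3.4,
$$\|Pu\|^4\ll_n\sum_{\Gamma\text{ reduced}}d^{-q(\Gamma)/2}\,|\langle S_\Gamma u,u\rangle|.\tag{9}$$

Fix a reduced $\Gamma$ and write $q=q(\Gamma)$. We estimate its term in two ways. The first is strong when $q$ is large. By Lemmas 3.3 and 3.5,
$$d^{-q/2}|\langle S_\Gamma u,u\rangle|\ll_nd^{-q/2}(d/\kappa)^{q/2}=\kappa^{-q/2}.\tag{10}$$

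The second is strong when $q$ is small, and uses the invariance of $v$ once more. By (4),
$$\pi(H)^{-1}S_\Gamma\pi(H)=\sum_yf(y)L(y),$$
where each $f(y)$ is a sum of $|R_\Gamma|$ products of $4n$ entries of $H$ or $\overline H$. So $|f(y)|\le d^{|\Gamma|-2n}$, which is at most $d^{q-n}$ by Lemma 3.5. Since $v$ is $K$-fixed, (5) gives
$$\langle S_\Gamma u,u\rangle=\sum_\Delta f[\Delta]\,\langle S_\Delta v,v\rangle,$$
where $\Delta$ runs over all patterns. Lemma 3.3, with the trivial bound $r(\Delta)\le2n$, now yields
$$d^{-q/2}|\langle S_\Gamma u,u\rangle|\ll_nd^{-q/2}\,d^{q-n}(d/\kappa)^n=d^{q/2}\kappa^{-n}\le\kappa^{12q-n}.\tag{11}$$
In the last step we used $d\le\kappa^{24}$.

Take the geometric mean of (10) and (11) with weights $24/25$ and $1/25$. It shows that every term of (9) is $\ll_n\kappa^{-n/25}\le d^{-n/600}$. The number of terms is bounded in terms of $n$, and the proposition follows on taking fourth roots. ∎

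*Proof of Theorem 1.4.* Proposition 2.2 gives part (i). It also gives part (ii) for levels $1$ and $2$, and for $3\le k\le d^{1/24}$. For all larger levels, apply Proposition 4.1 with $n=4800$. The dimensions $d<19200$ are covered by enlarging $c_0$, since $\|A_\lambda(H)\|\le1$. ∎

*Proof of Theorem 1.3.* Let $d_0$ be any integer greater than $c_0$, and let $d\ge d_0$. A continuous positive definite function on a compact group is a diagonal matrix coefficient of a unitary representation, and that representation is a direct sum of irreducibles [Fo]. Hence there are positive semidefinite operators $X_\lambda$ on $V_\lambda$ such that
$$h(U)=\sum_\lambda\operatorname{tr}\big(X_\lambda\pi_\lambda(U)\big),\qquad\sum_\lambda\operatorname{tr}X_\lambda=h(I),\qquad X_0=\int h=1.$$
Here $\lambda$ runs over all highest weights, and the first series converges uniformly. Define the nonnegative numbers
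$$\alpha=\operatorname{tr}(X_\sigma P_\sigma),\qquad\beta=\operatorname{tr}\big(X_\sigma(I-P_\sigma)\big),\qquad\gamma=\sum_{\lambda\ne0,\sigma}\operatorname{tr}X_\lambda .$$
Averaging $h$ over $KHK$ and applying Theorem 1.4, we find
$$0\ge\sum_\lambda\operatorname{tr}\big(X_\lambda A_\lambda(H)\big)\ge1-\frac\alpha d-\frac{c_0\gamma}{d^2}.$$
Thus $\alpha\ge d-c_0\gamma/d$, and
$$h(I)=1+\alpha+\beta+\gamma\ge d+1+\beta+\Big(1-\frac{c_0}d\Big)\gamma\ge d+1.$$

If $h(I)=d+1$, then $\beta=\gamma=0$ and $\alpha=d$. Since the $X_\lambda$ are positive semidefinite and $P_\sigma$ has rank one, this forces $X_\sigma=dP_\sigma$ and $X_\lambda=0$ for $\lambda\neq0,\sigma$. By (2), $h=h_*$.

Conversely, $h_*$ is admissible and $h_*(I)=d+1$. Since a Hadamard matrix exists in every dimension, we conclude that $B(d)=d+1$. ∎

For the Fourier matrix $F$ we have $F^*\in KFK$, so the operators $A_\lambda(F)$ are self-adjoint. Theorem 1.4 therefore gives $A_\lambda(F)\succeq-\frac1dI$ for all $\lambda$ when $d\ge d_0$. In other words, the certificate proposed in [BDK] is feasible in all these dimensions.

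## References

[BH] T. Baer and J. Haah, *Random unitary circuits with constant spectral gap*, arXiv:2607.20919.

[BDK] A. S. Bandeira, N. Doppelbauer and D. Kunisky, *Dual bounds for the positive definite functions approach to mutually unbiased bases*, Sampl. Theory Signal Process. Data Anal. 20 (2022), article 18.

[Bu] A. Buchholz, *Operator Khintchine inequality in non-commutative probability*, Math. Ann. 319 (2001), 1–16.

[CT] M. Cárdenes Wuttig and J. Tindall, *Using topology to reveal all mutually unbiased bases in dimension six*, arXiv:2611.06917.

[CHH+] C.-F. Chen, J. Haah, J. Haferkamp, Y. Liu, T. Metger and X. Tan, *Incompressibility and spectral gaps of random circuits*, arXiv:2406.07478.

[Fo] G. B. Folland, *A Course in Abstract Harmonic Analysis*, 2nd ed., CRC Press, 2016.

[GW] R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.

[HLT] J. Haah, Y. Liu and X. Tan, *Efficient approximate unitary designs from random Pauli rotations*, arXiv:2402.05239.

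[HL] A. W. Harrow and R. A. Low, *Efficient quantum tensor product expanders and k-designs*, arXiv:0811.2597.

[KMW] M. N. Kolountzakis, M. Matolcsi and M. Weiner, *An application of positive definite functions to the problem of MUBs*, Proc. Amer. Math. Soc. 146 (2018), 1143–1150.

[MW] D. McNulty and S. Weigert, *Mutually unbiased bases in composite dimensions – a review*, Quantum 10 (2026), 2051.

[MS] J. A. Mingo and R. Speicher, *Sharp bounds for sums associated to graphs of matrices*, J. Funct. Anal. 262 (2012), 2272–2288.

[OAI] OpenAI, *The maximum number of mutually unbiased bases in dimension six*, preprint, September 2026, github.com/openai/math.

[WF] W. K. Wootters and B. D. Fields, *Optimal state-determination by mutually unbiased measurements*, Ann. Physics 191 (1989), 363–381.

[YLLD] J. Yang, Y. Liu, Y. Li and X.-H. Deng, *No complete set of mutually unbiased bases in dimension ten contains the Fourier pair or three product bases*, arXiv:2611.21188.
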